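\documentclass[reqno]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, eucal, indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\slk}{\operatorname{sl}}

\begin{document}

\title{The exact maximum growth rate of connected sets for every large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $c_d$ be the least constant such that graphs with $n$ vertices and maximum degree at most $d$ have at most $c_d^{n+o(n)}$ connected vertex sets. We determine $c_d$ exactly, as an explicit algebraic number, for every sufficiently large $d$. We also show that a sequence of connected $d$-regular graphs attains this rate if and only if it converges locally to one particular blow-up of the subdivided cubic tree.
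\end{abstract}

\section{Introduction}
A non-empty set of vertices of a graph $G$ is \textit{connected} if it induces a connected subgraph. We write $\NN(G)$ for the number of connected sets, and study
\[
c_d=\limsup_{n\to\infty}\max\{\NN(G)^{1/n}:|G|=n,\ \Delta(G)\le d\}.
\]

The connected sets of a tree are its subtrees, whose average order was first investigated by Jamison \cite{Jam83}. Vince and Wang \cite{VW10} found the extreme densities $\frac12$ and $\frac34$ for series-reduced trees, and Haslegrave \cite{Has14} classified the sequences of trees approaching them. Vince \cite{Vin21} and Haslegrave \cite{Has22} then studied degree constraints in general graphs, where bounds on the average order of connected sets can be derived from bounds on their number. Chen and Ma \cite{CM26} recently extended the lower bound $\frac12$ to connected graphs of minimum degree at least three. For the number of connected sets, Vince asked for the value of $c_3$, and Haslegrave asked how $c_d$ behaves for large $d$. (Both normalise $c_d$ by a factor of 2.)

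The same constant had arisen earlier in the analysis of algorithms. Bj\"orklund, Husfeldt, Kaski and Koivisto \cite{BHKK} proved that $c_d\le(2^{d+1}-1)^{1/(d+1)}$ in their work on the travelling salesman problem. Kangas, Kaski, Korhonen and Koivisto \cite{KKKK} gave better upper bounds and constructions for $d\le5$. Cambie, Goedgebeur and Jooken \cite{CGJ} improved the constructions, and doubted that the extremal graphs have an exact description in general. We know of no $d\ge3$ for which $c_d$ has been determined.

We shall determine $c_d$ for all sufficiently large $d$, and classify the extremal sequences as \cite{Has14} does for trees (Theorems \ref{upper} and \ref{main}). Take the infinite cubic tree, replace its vertices by independent sets of size about $d/2$ and its edges by independent sets of size about $d/3$, and join incident sets completely so as to obtain a $d$-regular graph $B_d$. The extremal sequences are exactly those converging locally to $B_d$. The value of $c_d$ is the number $\beta_d$ defined in \eqref{beta} below. For example, if $6\mid d$, put $\varepsilon=2^{-d/2}$ and $\delta=2^{-d/3}$, and let $(s,t)$ be the solution near the origin of
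\begin{gather*}
s=\frac{\varepsilon}{1-\varepsilon}\cdot\frac{h_0^2}{h_1^2},\qquad t=\frac{h_2^2}{h_1^2},\qquad\text{where}\\
h_0=1+\delta s-t,\qquad h_1=1+s-\delta t,\qquad h_2=\delta+s+(1-2\delta)t.
\end{gather*}
Then
\[
\Bigl(\frac{c_d}{2}\Bigr)^{2d}=\frac{\bigl(\varepsilon h_0^3+(1-\varepsilon)(h_1^3-h_2^3)\bigr)^2}{(sh_0+h_1-th_2)^3}.
\]

As in \cite{BHKK,Has22}, the starting point is that a random set is disconnected by its isolated vertices. Sections 4 and 5 show that every departure from a blow-up of a cubic graph has a definite cost. Comparing components formed by two classes of twins then fixes the sizes in the blow-up. Finally, Section 2 shows that cycles of every length in the cubic graph reduce the count, much as they do in McKay's theorem on spanning trees \cite{McK}. That section uses the Bethe approximation (see \cite{MM}), the loop series of Chertkov and Chernyak \cite{CC}, and an induction in the style of Dobrushin \cite{Dob}.

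\section{Blow-ups of cubic graphs}
Throughout, $d$ is sufficiently large, and
\[
p=2^{-d},\qquad\delta=2^{-d/3},\qquad\theta=\delta^{1/4}.
\]
The letters $c,C$ denote positive absolute constants, which may change from line to line. We write $O^*(f)$ for a quantity of size at most $d^Cf$, and $\Omega^*(f)$ for one which is at least $d^{-C}f$. Except when we discuss sequences of graphs with $d$ fixed, $o(1)$ refers to $d\to\infty$.

Let $S$ be a uniformly random set of vertices. A set is \textit{present} if it meets $S$, and \textit{absent} otherwise. A \textit{class} is a maximal set of vertices with the same neighbourhood.

A \textit{balanced graph} is a simple cubic graph $H$, possibly having \textit{loose} edges with only one end, whose vertices $b$ and edges $e$ are given integer sizes $|b|$ and $|e|$ as follows. Each vertex has size $\lfloor d/2\rfloor$ or $\lceil d/2\rceil$, and the sizes of adjacent vertices sum to $d$. The three edge sizes at a vertex sum to $d$ and differ by at most one. We call $H$ \textit{closed} if it has no loose edges. Every bipartite cubic graph can be made balanced, using a proper 3-edge-colouring.

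The \textit{blow-up} $B(H)$ has an independent set of the given size for each vertex and each edge of $H$, with incident sets joined completely. We refer to these sets as vertex classes and edge classes. If $H$ is closed then $B(H)$ is $d$-regular and has $d|H|$ vertices, where $|H|$ is the order of $H$. The graph $B_d$ is the blow-up of the balanced cubic tree.

A \textit{cluster} of $H$ is a non-empty set $U$ of vertices and non-loose edges whose incidence graph is connected. Write $k(U)$ for the cyclomatic number of this graph. The \textit{boundary} of $U$ is the union of the classes outside $U$ adjacent to it. Let $F_U$ be the event that every class in $U$ is present, its boundary is absent, and an independent coin of probability $\theta^{k(U)}$ succeeds. Put
\[
Z(H)=\PP(\text{no }F_U\text{ occurs}).
\]
The coins weaken the requirement of connectedness just enough to make our expansions converge.

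We next define $\beta_d$. Put $\varepsilon_b=2^{-|b|}$ and $\delta_e=2^{-|e|}$. Indexing coordinates by $\sigma\in\{0,1,2\}$, let
\[
w_b=(\varepsilon_b,\,1-\varepsilon_b,\,\varepsilon_b-1),\qquad
A_e=\begin{pmatrix}\delta_e&1&1\\1&1&\delta_e\\1&\delta_e&2\delta_e-1\end{pmatrix}.
\]
On the balanced tree consider the equations, for each edge $e=bb'$,
\begin{equation}\label{bp}
h_{b,e}=A_eq_{b',e},\qquad q_{b,e}(\sigma)\propto w_b(\sigma)\prod_{f\ni b,\,f\ne e}h_{b,f}(\sigma),\qquad q_{b,e}(1)=1.
\end{equation}
They define a contraction, in the supremum norm, of the region where all $|q(0)|$ and $|q(2)|$ are at most $\frac1{100}$. So there is a unique solution in that region. By symmetry $q_{b,e}$ depends only on $|b|$ and $|e|$, and hence gives a solution on every closed balanced graph. Its entries form a non-degenerate solution of a finite system with rational coefficients, so they are algebraic. Define
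\[
Z_b=\sum_\sigma w_b(\sigma)\prod_{e\ni b}h_{b,e}(\sigma),\qquad Z_e=q_{b,e}^{\mathsf T}A_eq_{b',e},
\]
and, for any adjacent $b,b'$,
\begin{equation}\label{beta}
\beta=\beta_d=2\Bigl(\frac{Z_bZ_{b'}}{\prod_{e\ni b}Z_e}\Bigr)^{1/(2d)}.
\end{equation}
From \eqref{bp} we have $q(0)=O(\delta^{3/2})$ and $q(2)=O(\delta^2)$, whence
\begin{equation}\label{est}
h(0),\ h(1),\ Z_b,\ Z_e=1+O(\delta^{3/2}),\qquad h_{b,e}(2)=\delta_e+O(\delta^{3/2}).
\end{equation}

\begin{lemma}\label{loops}
For a finite closed balanced graph $\Gamma$, write $Z(\Gamma)=(\beta/2)^{d|\Gamma|}\,\Xi(\Gamma)$. Then $\Xi(\Gamma)\le1$. For fixed $d$, a sequence of such graphs has $\Xi(\Gamma)=e^{-o(|\Gamma|)}$ if and only if it has $o(|\Gamma|)$ cycles of each fixed length.
\end{lemma}
\begin{proof}
We have $Z(\Gamma)=\EE\prod_U(1-\theta^{k(U)})$, the product being over the components of the present classes. An edge class forming a component by itself contributes zero. Expand the remaining factors, marking the components for which $-\theta^{k(U)}$ is chosen. Give a vertex spin 0 if it is absent, 1 if it is present and unmarked, and 2 if it is marked. Call a present edge between two marked vertices a \textit{bond}.

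Now sum over the states of the other edges. An assignment of spins and bonds receives a factor $w_b(\sigma_b)$ for each vertex, $\delta_e-1$ for each bond, and $A^0_e(\sigma_b,\sigma_{b'})$ for each other edge, where $A_e^0$ is $A_e$ with its last entry replaced by $\delta_e$. It also receives a factor $(-\theta)^{k'}$, where $k'$ is the cyclomatic number of the graph of bonds. The signs give $-1$ for each marked component, as they should.

Write $A^0_e=h_{b,e}h_{b',e}^{\mathsf T}/Z_e+M_e$ and expand again. Let $K$ be the subgraph formed by the bonds and the edges at which $M_e$ is chosen. Since $\prod Z_b/\prod Z_e=(\beta/2)^{d|\Gamma|}$, we obtain $\Xi(\Gamma)=\sum_KW(K)$, where $W$ is multiplicative over components. Explicitly, $W(K)$ is $\prod_{e\in K}Z_e/\prod_{b\in K}Z_b$ times the sum over spins and bonds on $K$, each edge $f\notin K$ at a vertex $b$ of $K$ supplying a factor $h_{b,f}(\sigma_b)$. If $K$ has a leaf $b$ with edge $e$, then $W(K)=0$. Indeed, a bond at $e$ does not affect $k'$, and $q_{b,e}^{\mathsf T}(A_e-h_{b,e}h_{b',e}^{\mathsf T}/Z_e)=0$.

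So let $K$ be connected with $m$ vertices, $m_2$ of degree two and the rest of degree three, and with cyclomatic number $k=1+(m-m_2)/2$. By \eqref{est}, the entries of $M_e$ in row or column 1 are $O(\delta^{3/2})$, and
\[
M_e(0,0)=-1+O(\delta),\quad M_e(0,2),M_e(2,0)=1+O(\delta),\quad M_e(2,2)=O(\delta).
\]
The term of $W(K)$ in which every edge is a bond equals $-W_0(K)$, where $W_0(K)=e^{O(m)}\theta^k\delta^{m_2}>0$. In any other term, a vertex of spin 0 or 1 costs $O(\delta^{3/2})$; for spin 1 we assign $\delta^{3/4}$ from each incident edge. Such a vertex lowers $k'$ by at most its degree minus one. An edge between vertices of spin 2 which is not a bond costs $O(\delta)$ and lowers $k'$ by at most one. As $\delta^{1/2}=\theta^2$, every other term is at most $C^m\theta^{k+1}\delta^{m_2}$ in absolute value. Therefore
\begin{equation}\label{wbound}
|W(K)|\le C^m\delta^{m_2+k/4}\le(C\delta^{1/8})^m,
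\end{equation}
and $W(K)\le-W_0(K)/2$ whenever $m\le c_0d$, for an absolute constant $c_0>0$.

We claim that $W(K)\le-W_0(K)/2$ for cycles of every length. For a vertex $b$ of the cycle, with next edge $e$ and outside edge $f$, let
\[
T_b=\frac{\operatorname{diag}(w_bh_{b,f})\,(A_e-h_{b,e}h_{b',e}^{\mathsf T}/Z_e)}{(1-\varepsilon_b)(1-\delta_e)h_{b,f}(2)}.
\]
The all-bond term contributes 1 to $\operatorname{tr}\prod T_b$, where it should contribute $-\theta$. Thus $W(K)=\theta^{-1}W_0(K)(\operatorname{tr}\prod T_b-1-\theta)$. Row 2 of $T_b$ has the form $(-1+O(\delta),O(\delta^{3/2}),1+O(\delta))$. Row 0 is a vector of the same form times a positive number of order $\delta^{1/2}$, and row 1 is $O(\delta^{1/2})$.

Consequently, for a suitable $C$, the matrix $T_b$ maps each vector $(y_0,y_1,1)$ with $C^{-1}\delta^{1/2}\le y_0\le C\delta^{1/2}$ and $|y_1|\le C\delta^{1/2}$ to a multiple of another such vector. The multiplier is $1-y_0+O(\delta)\in[\frac12,1]$. By Brouwer's theorem, $\prod T_b$ has an eigenvalue in $[2^{-m},1]$. All $2\times2$ minors of $T_b$ are $O(\delta^{1/2})$, so the other two eigenvalues have modulus at most $(C\delta^{1/2})^m$. Hence the trace is at most $1+\theta/2$, proving the claim.

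For a set $F$ of edges put $\Xi(F)=\sum_{K\subseteq F}W(K)$. For $e\in F$,
\begin{equation}\label{rec}
\Xi(F)=\Xi(F-e)+\sum_{K\ni e\text{ connected}}W(K)\,\Xi(F-V(K)).
\end{equation}
At most $C^m$ subgraphs $K$ in this sum have $m$ vertices. By \eqref{wbound} and induction on $|F|$, all values of $\Xi$ are positive, $\Xi(F-V(K))/\Xi(F-e)$ lies between $8^{-m}$ and $8^m$, and
\begin{equation}\label{ratio}
|\Xi(F)/\Xi(F-e)-1|\le2^{-g},
\end{equation}
where $g$ is the girth of $F$.

Now choose $e$ on a shortest cycle. After dividing \eqref{rec} by $\Xi(F-e)$, this cycle contributes at most $-\theta(\delta/C)^g$. A positive contribution requires $k\ge2$ and $m>c_0d$, and we claim that then $m_2+k/4\ge g+1+cm$. If $g\le m/10$, this follows from $m_2+k/4\ge m/8$. Otherwise $K$ does not have ten disjoint cycles. By the Erd\H os--P\'osa theorem \cite{EP}, a bounded number of vertices meet all its cycles, so $k=O(1)$ and $m_2=m-O(1)$. Also $m\ge3g/2-1$, since $K$ contains a theta graph or two disjoint cycles. The claim follows.

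The positive contributions therefore total at most $\delta^{g+1}\sum_{m\ge g}(C\delta^c)^m$, and so
\[
\Xi(F)\le\bigl(1-\theta(\delta/C)^g\bigr)\,\Xi(F-e).
\]
Repeating until $F$ is a forest, where $\Xi(F)=1$, gives $\Xi(\Gamma)\le1$. If $\Gamma$ has linearly many cycles of some fixed length, then linearly many steps have bounded $g$, and $\Xi(\Gamma)$ is exponentially small. Otherwise, deleting $o(|\Gamma|)$ edges makes the girth tend to infinity, and \eqref{ratio} gives $\Xi(\Gamma)=e^{-o(|\Gamma|)}$.
\end{proof}

Call a balanced graph \textit{robust} if every set of at most 250 vertices which induces a connected graph containing a cycle is left by at least four edges, loose edges included.

\begin{lemma}\label{complete}
A finite robust graph $H$ with $m$ loose edges extends to a closed robust graph $\Gamma$ with $O(m)$ more vertices, in which each loose edge ends at a new vertex.
\end{lemma}
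\begin{proof}
Add $O(m)$ vertices, each with three loose edges, so that the order is even and, for odd $d$, the two vertex sizes are equally common. The loose edges of each size can then be paired so that the vertex sizes in each pair sum to $d$. Fix a bipartite cubic graph of girth more than 300. For each pair take a balanced copy of it, delete an edge of the appropriate size, and attach its ends to the two loose edges. If some set violates robustness, then so does the set obtained by repeatedly deleting its leaves. The latter is too small to meet any of the copies, so it lies in $H$, a contradiction.
\end{proof}

\section{Local approximations}
In this section we estimate the effect of forbidding further events. A cluster with one class has $\PP(F_U)=(1+O(\delta))p$. A cluster $\{b,e\}$ has $\PP(F_U)=(1+O(\delta))2^{|e|+|b|-d}p$. Accordingly, let $\Lambda(H)$ be the number of clusters with one class plus the sum of $2^{|e|+|b|-d}$ over clusters $\{b,e\}$. For closed $\Gamma$ we have $\Lambda(\Gamma)=\kappa|\Gamma|$, where
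\[
\kappa=\tfrac52+\pi_0,\qquad\pi_0=\tfrac12\bigl(2^{-\lfloor d/2\rfloor}+2^{-\lceil d/2\rceil}\bigr)\sum_{e\ni b}2^{|e|}=\Theta(2^{-d/6}).
\]
Larger clusters matter less.

\begin{lemma}\label{clusters}
In a robust graph, the sum of $4^{|U|}\PP(F_U)$ over the clusters which contain a given class and have $|U|\ge3$ classes is $O(\delta p)$.
\end{lemma}
\begin{proof}
If $U$ has $v$ vertex classes, then $v+2-2k(U)$ incidences leave it. Each boundary class accounts for at most three and has size at least $d/4$. Since $\theta=2^{-d/12}$ and $|U|\le4v+1$, we get $\PP(F_U)\le2^{-d(v+2)/24}\le2^{-d|U|/96}$. At most $C^t$ clusters with $t$ classes contain the given class, so this deals with $|U|>200$.

Suppose that $3\le|U|\le200$, and that the boundary has $i$ vertex classes and $j$ edge classes. If $3i+2j\ge8$ then $\PP(F_U)=O(\delta p)$. Otherwise $i+j\le3$. Take the vertices in $U$, together with each boundary vertex incident with at least two edges in $U$. This set is connected and is left by at most $i+j$ edges. By robustness it induces a tree, so it is a single vertex and $i+j=3$. Then $i\le1$ and $|U|\le2$, a contradiction.
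\end{proof}

A \textit{local family} in a $d$-regular graph consists of events $E_1,\dots,E_m$ of probability $O^*(p)$. Each is determined by a specified set of vertices in a ball of bounded radius, and possibly a private coin, and each vertex is used by $O^*(1)$ events. Two events are \textit{neighbours} if they use a common vertex. Random weights $\phi_i\in[0,1]$ are \textit{admissible} if for each $i$, outside an event of probability $O^*(2^{-d/4}p)$, every set of pairwise neighbouring events which all occur and include $E_i$ has total weight at most 1.

\begin{lemma}\label{local}
Let $H$ be finite and robust.

\textup{(a)} If $\Gamma$ is a closed robust extension of $H$, and $m$ classes of $\Gamma$ are not clusters of $H$, then
\[
\log Z(\Gamma)\ge\log Z(H)-p(\Lambda(\Gamma)-\Lambda(H))-O(\delta p)m.
\]

\textup{(b)} Let $B(H)$ be a subgraph of a $d$-regular graph which carries a local family with admissible weights. Suppose that $\PP(E_i\cap F_U)=O^*(2^{-d/4}p)$ for all $i$ and all $U$ with $|U|\le2$. Then
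\[
\log\PP(\text{no $F_U$ or $E_i$ occurs})\le\log Z(H)-\sum_i\EE[\phi_i1_{E_i}]+O^*(2^{-d/4}p)m.
\]
\end{lemma}
\begin{proof}
We use the local lemma in the following form \cite{HSS}. Suppose that events $E$ are given numbers $x_E\in[0,1)$ such that $\PP(E)\le x_E\prod(1-x_{E'})$, the product being over the neighbours of $E$. Then conditioning on avoiding any subfamily multiplies the probability of any event by at most $\prod(1-x_{E'})^{-1}$, taken over the neighbours of that event.

Give $E_i$ the number $2\PP(E_i)$ and $F_U$ the number $2^{|U|}\PP(F_U)$. By Lemma \ref{clusters}, the numbers at any one vertex sum to $O^*(p)$. So the hypothesis holds, and the multiplier for an event using $t$ vertices is at most $(1+O^*(p))^t$. Forbidding the new clusters one at a time proves (a).

For (b), forbid all the $F_U$ and then $E_1,E_2,\dots$ in turn. Let $E_i'$ be the event that $E_i$ occurs but no neighbouring $E_j$ with $j<i$ does. Let $\mathcal A$ be the event that no earlier non-neighbour of $E_i$ occurs. The probability of $E_i$, given that no earlier event occurs, is at least
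\[
\PP(E_i)-\PP(E_i\setminus E_i'\mid\mathcal A)-\sum_U\PP(E_i\cap F_U\mid\mathcal A)\ge\PP(E_i')-O^*(2^{-d/4}p),
\]
where the sum is over neighbours of $E_i$.

In any outcome, $\sum1_{E_i'}$ is at least the number of components of the neighbour graph on the $E_i$ which occur. If $E_i$ lies in a component which is not a clique, then two independent events near it both occur, and this has probability $O^*(p^2)$. Admissibility therefore gives $\sum\PP(E_i')\ge\sum\EE[\phi_i1_{E_i}]-O^*(2^{-d/4}p)m$, as required.
\end{proof}

We shall twice use the following observation. Suppose that all classes in some region have size at least $d/4$. Then two distinct unions of these classes, each of size at least $d$, are both absent with probability at most $2^{-d/4}p$. In a blow-up of a simple cubic graph, distinct clusters with at most two classes have distinct boundaries, so this applies to them.

\begin{corollary}\label{expand}
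We have $\log(\beta/2)=-\kappa p/d+O^*(2^{-d/4}p)$.
\end{corollary}
\begin{proof}
Apply both parts of Lemma \ref{local} with $H$ empty, in $B(\Gamma)$ for closed $\Gamma$ of large girth. In (b) take the events $F_U$ with $|U|\le2$, each with weight 1 if no neighbouring event occurs and 0 otherwise. Now let the girth tend to infinity and use Lemma \ref{loops}.
\end{proof}

\section{Twins and isolated vertices}
From now on $G$ is a connected $d$-regular graph whose order $n$ is large in terms of $d$. We shall spread the probability of small components over the edges of $G$, so that an edge of $B_d$ receives about 5.

Put $r=\lfloor d^{0.1}\rfloor$. A quantity is \textit{negligible} if it is $O(2^{-cr})$, and $\gtrsim$ denotes an inequality up to a negligible additive error. Let $\rho(u,v)=|N(u)\setminus N(v)|$, which is a metric on classes. Two vertices are \textit{$t$-similar} if $\rho(u,v)\le t$, and \textit{dissimilar} if $\rho(u,v)>r$. Counting edges shows that at most $d+2t$ vertices are $t$-similar to a given one, for $t\le d/2$. A class, and each of its vertices, is \textit{large} if the class has size at least $d^{0.7}$, and \textit{small} otherwise. Note that $10r$-similar vertices have the same large neighbours.

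Let $I_v$ be the event that $v$ is an isolated vertex of $G[S]$, and let $Y_v$ count the isolated vertices within distance 2 of $v$. For a set $Q$ of bounded diameter, define
\begin{gather*}
\gamma(v)=p^{-1}\EE[1_{I_v}/Y_v],\qquad\gamma(Q)=\sum_{v\in Q}\gamma(v),\qquad D(u)=\gamma(N(u)),\\
\mu(Q)=p^{-1}\PP(I_v\text{ occurs for some }v\in Q).
\end{gather*}
We have $\PP(I_v)=p/2$, and $\PP(I_u\mid I_v)\le2^{-\rho(u,v)-1}$ for $u\ne v$. Jensen's inequality gives
\begin{equation}\label{jensen}
\gamma(v)\ge\Bigl(2+\sum_{u\ne v}2^{-\rho(u,v)}\Bigr)^{-1},
\end{equation}
with the sum over $u$ within distance 2. In particular $d\gamma(v)\ge1-o(1)$ always, and $d\gamma(v)\ge2-o(1)$ if $v$ is small.

The same conditional bound shows that two nearby dissimilar vertices are rarely both isolated. This gives three facts which we use without comment. Firstly, $\mu$ is additive, up to a negligible error, over mutually dissimilar sets. Secondly, $\gamma(Q')\gtrsim\mu(Q)$ if $Q'$ contains every vertex $r$-similar to a vertex of $Q$. Thirdly, as a special case, $D(u)\gtrsim\mu(N(u))$ if $u$ is large.

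\begin{lemma}\label{sets}
\textup{(a)} If $Q$ meets classes in $t_1,\dots,t_k$ vertices, then
\[
\mu(Q)\ge2-2\prod_i\frac{1+2^{-t_i}}2\ge1-2^{-|Q|}.
\]
In particular, $\mu(Q)\gtrsim1$ if $|Q|\ge r$; $\mu(Q)\gtrsim\frac54$ if $Q$ properly contains a large class; and $\mu(Q)\gtrsim2$ if $k\ge r$.

\textup{(b)} Suppose that $Q$ contains a large class $X$. Let $\ell(Q)$ be the probability that no edge of $G[S]$ joins $Q$ to a vertex outside $Q\cup N(X)$. Then $\ell(Q)\gtrsim2-\mu(Q)$.
\end{lemma}
\begin{proof}
Let $S'$ be an independent copy of $S$, and consider the event that some $y\in Q\cap S$ has no neighbour in $S'$. Identify the indicators of $y\in S$ and $y\in S'$, one vertex at a time. Given all other variables, the event is trivial, or is $\{y\in S\}$, $\{y\notin S'\}$ or their union. So no identification lowers its probability, which is therefore at most $p\mu(Q)$.

Condition on $Q\cap S$, and let $N_1,\dots,N_j$ be the distinct neighbourhoods of its vertices. By Harris's inequality \cite{Har}, the probability that $N_i$ is the first to miss $S'$ is at least $2^{1-i}p$. Summing gives $(2-2^{1-j})p$, and taking expectations proves (a).

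For (b) we claim that if $|\bigcup N_i|=d+t$, then some $N_i$ misses $S'$ with probability at least $(2-2^{-t})p$. We use induction, adding a set $N$ with $s$ elements outside the previous union $W$, where $|W|=d+t$. Each earlier set has at least $s$ elements among the $t+s$ elements of $W\setminus N$. So if $N$ misses $S'$ and fewer than $s$ elements of $W\setminus N$ lie outside $S'$, then no earlier set misses $S'$. This has probability at least $(2^s-1)2^{-t-s}p$, proving the claim. Finally, $X$ is present except with negligible probability, and $\ell(Q)\ge\EE\,2^{-|N(Q\cap S)\setminus N(X)|}$.
\end{proof}

We also need components with more than one vertex. Put $L=1000$, and let $J_x$ be the event that $G[S]$ has a component inside the ball of radius $L$ about $x$. Call $x$ \textit{hot} if $\PP(J_x)>d^{100L}p$. In that case we use a private coin to replace $J_x$ by a sub-event of probability exactly $d^{100L}p$.

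Let $p\,j(x)$ be the probability that $J_x$ occurs and no vertex within distance $L+2$ of $x$ is isolated. For large $x$, let $p\,j'(x)$ be the probability that, in addition, the class of $x$ is absent. For small $x$ put $j'(x)=0$. The \textit{slack} of an edge is
\[
\slk(uv)=\sum_{x\in\{u,v\}}\bigl(D(x)+0.6j'(x)+d^{-3L}j(x)\bigr)-5.
\]
A hot vertex has $j(x)\ge d^{99L}$, so its edges have enormous slack.

Fix a small absolute constant $\eta>0$. Call $v$ \textit{crowded} if at least $(1-\eta)d$ vertices are $10r$-similar to it.

\begin{lemma}\label{crowded}
Let $v$ be crowded, and let $K$ be the set of vertices $10r$-similar to it. Then $v$ is hot or $\gamma(K)+D(v)\ge5.2$. In particular, $\slk(uv)\ge0.2$ for each large neighbour $u$ of $v$.
\end{lemma}
\begin{proof}
Suppose that $\gamma(K)+D(v)<5.2$, and put $U=K\cup N(v)$. At most $2\eta d^2$ edges leave $U$. So the set $P$ of vertices outside $U$ with at least $\sqrt\eta\,d$ neighbours in $U$ has size at most $2\sqrt\eta\,d$. For $y\in U$, let $t(y)$ count its neighbours outside $U\cup P$.

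For all but $O(r)$ vertices $y\in U$, at most $2\eta d$ vertices outside $U$ are $r$-similar to $y$. For $y\in K$ this holds because those vertices are $11r$-similar to $v$. All but $20r$ vertices $y\in N(v)$ are adjacent to at least half of $K$. For these it holds because at most $30r$ vertices outside $N(v)$ are adjacent to at least a third of $K$.

For such a $y$, choose $\min(t(y),3)$ of its neighbours outside $U\cup P$. At most $3\sqrt\eta\,d$ vertices of $U$ are adjacent to any of them. So \eqref{jensen} gives $d\gamma(y)\ge(1-O(\sqrt\eta))2^{\min(t(y),3)}$.

By Harris's inequality, the probability that no edge of $G[S]$ leaves $U$ is at least $2^{-|P|}\prod_{y\in U}(1+2^{-t(y)})/2$. For integers $t\ge0$ we have
\[
1-\log_2(1+2^{-t})\le0.153+0.132\cdot2^{\min(t,3)}.
\]
Since $2\cdot0.153+5.2\cdot0.132<0.993$, the probability is at least $2^{-0.995d}$ when $\eta$ is small. The set $U$ is absent with probability at most $p$, so $v$ is hot. The last statement follows because $K\subseteq N(u)$.
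\end{proof}

\begin{lemma}\label{LL}
Let $uv$ be an edge whose ends are large and not crowded. Put $\alpha=\min(D(u),3)-2$ and $\alpha'=\min(D(v),3)-2$. Then $\alpha,\alpha'\gtrsim0$, and
\[
\slk(uv)\gtrsim\alpha\alpha'+0.2(1-\alpha)(1-\alpha').
\]
\end{lemma}
\begin{proof}
Let $X_2$ and $X_3$ be the classes of $u$ and $v$. At least $\eta d$ neighbours of $u$ are not $10r$-similar to $v$, so $D(u)\gtrsim2$, and likewise $D(v)\gtrsim2$. Since $\alpha+\alpha'-1=\alpha\alpha'-(1-\alpha)(1-\alpha')$, it suffices to show that $u$ or $v$ is hot, or that
\begin{equation}\label{goal}
j'(u)+j'(v)\gtrsim2(1-\alpha)(1-\alpha').
\end{equation}
This is trivial if $D(u)\gtrsim3$ or $D(v)\gtrsim3$. By Lemma \ref{sets}(a) we may therefore choose a large class $X_1\subseteq N(u)$ not $10r$-similar to $v$, and a large class $X_4\subseteq N(v)$ not $10r$-similar to $u$. If $X_1$ is adjacent to $X_4$, then $X_2$, $X_4$ and $N(v)\setminus N(X_1)$ are mutually dissimilar and $D(v)\gtrsim3$. So assume that it is not, and define
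\begin{align*}
Q_1&=N(u)\setminus N(X_4),&Q_2&=N(v)\cap N(X_1),\\
Q_3&=N(u)\cap N(X_4),&Q_4&=N(v)\setminus N(X_1).
\end{align*}
Then $X_i\subseteq Q_i$. The sets $Q_1,Q_3$ are dissimilar, as are $Q_2,Q_4$. Writing $m_i=\max(0,2-\mu(Q_i))$, we have $1\gtrsim m_i$, $m_1m_3\gtrsim1-\alpha$ and $m_2m_4\gtrsim1-\alpha'$. Put $\Pi=m_1m_2m_3m_4$. By Lemma \ref{sets}(b), $\ell(Q_i)\gtrsim m_i$.

Let $U=Q_1\cup Q_2$ and $T=(N(X_1)\cup N(X_2))\setminus U$. Then $X_3\subseteq T$ and $|T|\le d-|Q_2|+|Q_3|$. Let $Y$ be the set of vertices of $Q_4\setminus U$ with at most $r$ neighbours outside $T$.

Suppose first that some vertex of $Y$ is $r$-similar to $X_4$. Then the sets $N(X_i)$ have in total at most $d-|X_2|+2r$ vertices outside $N(u)\cup N(v)$. By Harris's inequality,
\[
\PP(G[S]\text{ has a component inside }N(u)\cup N(v))\ge2^{|X_2|-2r-1}p\prod_i\ell(Q_i).
\]
So either $v$ is hot, or $\Pi$ is negligible and \eqref{goal} holds.

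Otherwise $\mu(Q_4)\gtrsim2-2^{-|Y|}$, so that $2^{-|Y|}\gtrsim m_4$. Let $F$ be the event that $T\cup Y$ is absent, no edge of $G[S]$ joins $U$ to a vertex outside $U\cup T$, and $X_1,X_2$ are present. The first two conditions are decreasing and do not involve $X_1$ or $X_2$. Hence $2^{|T|}\PP(F)\gtrsim m_1m_2m_4\gtrsim\Pi$.

On $F$ there is a component inside $U$, the class of $v$ is absent, and no vertex of $U\cup Y$ is isolated. For any other $y\in N(v)$ we have $\PP(F\cap I_y)\le2^{-|T|-r}$. For $y\notin N(v)$ we have $\PP(F\cap I_y)\le2^{-|X_3|}p$. So, unless $v$ is hot,
\[
j'(v)\gtrsim\min(2,2^{|Q_2|-|Q_3|})\,\Pi.
\]
By symmetry we may also assume that $j'(u)\gtrsim\min(2,2^{|Q_3|-|Q_2|})\,\Pi$. The two coefficients sum to at least 2, which proves \eqref{goal}.
\end{proof}

\section{Branch vertices and links}
We now identify the parts of $G$ which resemble a blow-up. A \textit{branch class} is a large class which is not crowded, is dissimilar to every other class, and has $D\ge2.99$. Such a class $b$ has $|b|<(1-\eta)d$ and $\gamma(b)\gtrsim1$. Its members are \textit{branch vertices}. Any other vertex is a \textit{link} if it has more than $(1-\eta)d$ branch neighbours, and \textit{ordinary} if not. An edge is \textit{free} if neither end is a branch vertex. Thus a link is adjacent to at least two branch classes, and an ordinary vertex lies on at least $\eta d$ free edges.

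Put $\psi(u)=\min\bigl(D(u)-2,\,0.45(D(u)-2)\bigr)$. Let $\slk'(uv)$ be $\slk(uv)$, halved if both ends are branch vertices.

\begin{lemma}\label{branch}
If $v$ is a branch vertex, then $\sum_{u\in N(v)}\slk'(uv)\gtrsim\sum_{u\in N(v)}\psi(u)$.
\end{lemma}
\begin{proof}
Let $t=\max(0,3-D(v))\le0.01$. Every neighbour $u$ satisfies $\slk'(uv)\ge\psi(u)-t$, so we are done if $t$ is negligible. If $u$ is large or crowded, then in fact $\slk'(uv)\gtrsim\psi(u)+t/5$. This is immediate if $D(u)\ge2.99$. Otherwise it follows from Lemma \ref{LL} if $u$ is not crowded, and from combining $\slk(uv)\ge0.2$ with $\slk(uv)\ge D(u)-2-t$ if it is. So we are also done if at least $0.9d$ neighbours are large or crowded.

Suppose then that $D(v)<3$ and more than $0.1d$ neighbours are small and not crowded. At most six of them are pairwise dissimilar, since each contributes about $\frac12$ to $D(v)$. So one of them, $y$, is $r$-similar to at least $d/60$ of them, and these meet at least $r$ classes. At least $\eta d$ neighbours of $v$ are not $10r$-similar to $y$. Hence $D(v)\gtrsim2+1$, and $t$ is negligible.
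\end{proof}

The \textit{value} of a free edge $uv$ is its slack, plus $0.4d\gamma(v)$ if $u$ is a link, plus $0.4d\gamma(u)$ if $v$ is a link. The \textit{debt} of an ordinary vertex $u$ with a branch neighbour is $d\max(0,2-D(u))$.

\begin{lemma}\label{free}
The total value of the free edges exceeds the total debt by at least $c$ times the number of free edges.
\end{lemma}
\begin{proof}
First consider an edge between two links. If an end is small, then its value is at least $-1+0.4(1+2)-o(1)$. If both ends are large, then each has $D\gtrsim3$. In either case the value is at least $0.1$.

Let there be $m$ ordinary vertices. The remaining free edges number at least $\eta dm/2$, and each has value at least $-5$. So we may ignore $o(dm)$ of them, and $o(dm)$ of the debt.

Among the vertices which are $(r/4)$-similar to at least $d^{0.9}$ vertices, choose a maximal set of centres, no two of them $(r/2)$-similar. Assign each vertex which is $(r/2)$-similar to some centre to a most similar centre. This forms \textit{cells} of size at least $d^{0.9}$, in which all pairs are $r$-similar. A cell containing an ordinary vertex consists of ordinary vertices.

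Call a vertex in no cell \textit{light}. By \eqref{jensen}, a light vertex has $\gamma\ge d^{-0.9}/2$. So a free edge from a light vertex to a link has value at least $d^{0.04}$. The same holds for an edge from a light vertex to an ordinary vertex $y$, unless $D(y)\le d^{0.05}$, in which case $y$ has at most $2d^{0.95}$ light neighbours. Thus all but $o(dm)$ of the remaining free edges with a light end have value at least $d^{0.04}$. They can pay the debts of the light ordinary vertices, which amount to at most $2/\eta$ per free edge at each such vertex.

For a cell $K$ and $i=1,2,3$, let $A_i(K)$ be the set of vertices adjacent to all but at most $i\sqrt d$ vertices of $K$. We have $|A_3(K)|\le2d$. Double counting shows that each $u\in K$ has $O(d^{0.6})$ neighbours outside $A_1(K)$. Call $u\in K$ \textit{typical} if
\[
D(u)\ge(1-d^{-0.1})\gamma(A_3(K)),
\]
and either $u$ is large or $K$ contains at least $d^{0.8}$ small vertices. By Markov's inequality the first condition fails for at most $3d^{0.6}$ vertices of $K$. So at most $2d^{0.8}$ are atypical. A typical $u$ has $D(u)\ge(1-o(1))\mu(A_2(K))$. If it is ordinary and adjacent to a branch class, then $A_2(K)$ contains that class and at least $\eta d/2$ other vertices, so $D(u)\ge2-o(1)$. The remaining debt is therefore $o(dm)$.

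Call an edge $uv$ typical if its ends are typical and their cells $K,K'$ satisfy $v\in A_1(K)$ and $u\in A_1(K')$. Fix an ordinary cell $K$. Any cell meeting $A_1(K)$ lies inside $A_2(K)$, so there are at most $2d^{0.1}$ such cells. The number of atypical edges from $K$ to cells is thus
\[
O(d^{1.8}+d^{0.6}|K|+d^{0.9}|K|+d^{1.6})=o(d|K|).
\]

It remains to show that a typical free edge $uv$ has slack at least $10^{-4}$. Suppose not. The set $A_2(K)$ contains every vertex $10r$-similar to $v$, so by Lemma \ref{crowded}, $v$ is not crowded. Hence $A_2(K)$ also contains at least $\eta d/2$ vertices not $10r$-similar to $v$. By Lemma \ref{sets}(a), $D(u)\ge2-o(1)$. Moreover $D(u)\ge3-o(1)$ if $v$ is small, and $D(u)\ge\frac94-o(1)$ if $v$ is large and $r$-similar to another class. The same statements hold with $u$ and $v$ exchanged.

So at least one end, say $v$, is large. If $u$ is small then $D(v)\ge2.99$. If $u$ is large, Lemma \ref{LL} gives the same conclusion after possibly exchanging the ends. Thus $D(u)<2.02$, and $v$ is dissimilar to every other class. But then $v$ is a branch vertex, a contradiction.
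\end{proof}

A branch class is \textit{plain} if each of its neighbours is a link whose neighbourhood is the union of two branch classes. A vertex is \textit{flawed} if it lies on a free edge or in a branch class which is not plain.

\begin{corollary}\label{flawed}
If $f$ vertices are flawed, then the edges meeting no plain class have total slack $\Omega^*(f)$.
\end{corollary}
\begin{proof}
Sum Lemma \ref{branch} over the flawed branch vertices. A neighbour $u$ which is a branch vertex contributes at least $0.4$ per edge, and an ordinary $u$ contributes at least minus its debt in all. Now let $u$ be a link adjacent to $k$ branch classes, with set $Q$ of other neighbours. Then $D(u)-2\gtrsim k-2+\gamma(Q)$. If $k>2$ or $Q\ne\varnothing$, none of these classes is plain, so $u$ contributes $\gtrsim0.4d(k-2+\gamma(Q))$. Otherwise it contributes $\gtrsim0$.

Add the slack of the free edges and apply Lemma \ref{free}. We gain a constant for every free edge, every edge between branch vertices, and every link with $k>2$. Each flawed vertex is within distance 1 of one of these, and the errors are negligible per flawed vertex.
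\end{proof}

\section{The upper bound and the extremal sequences}
Let $b$ be a branch class with no flawed vertex within distance $3L$. Near $b$, the graph $G$ is a blow-up of a simple graph with some sizes. The branch classes are its vertices and the classes of links are its edges. Adjacent vertex sizes sum to $d$, as do the edge sizes at each vertex. Let $\omega(b)$ be the maximum of $2^{|e|-|b'|}$ over incident vertices $b'$ and edges $e$ within distance 10 of $b$. (All distances are measured in $G$.)

\begin{lemma}\label{plain}
For such a class $b$, write $\omega=\omega(b)$.

\textup{(a)} Some $x$ within distance $3L$ of $b$ has $j(x)\ge\min(\omega,1)/5$.

\textup{(b)} If $\omega<d^{-20L}$ and $D(b)<3.3$, then $b$ has exactly three edge classes, each of size at least $2\log_2(1/\omega)$. Moreover, every edge $uv$ of $G$ meeting $b$ has $D(u)+D(v)\ge5-O(d^2\omega^2)$.
\end{lemma}
\begin{proof}
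For an edge class $e=b'b''$, the boundary of $e\cup b''$ has size $d+|b'|-|e|$. If some $e$ within distance $2L$ has $|e|>0.6d$, then taking $b'$ to be its smaller end shows that the vertices of $e$ are hot. Otherwise choose $e$ and $b'$ attaining $\omega$. With probability at least $\omega p/4$, both $e$ and $b''$ are present and their boundary is absent. Every other vertex within distance $L+2$ of $e$ has at least $d^{0.7}$ neighbours outside this boundary, so it is isolated with negligible conditional probability. This proves (a).

For (b), put $t=\log_2(1/\omega)$. Each edge class at $b$ or at an adjacent branch class has size at most $d/2-t$. So the edge classes at $b$ other than the two largest have total size at least $2t$. As $D(b)\gtrsim\sum_{e\ni b}(1-2^{-|e|})$, four or more edge classes would give $D(b)\ge3.3$. Hence there are three, each of size at least $2t$. The largest has size at least $d/3$, so $t\le d/6$ and $|b|,d-|b|\ge d/3+t\ge2t$.

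Let $X$ be $b$, an edge class at $b$, or the other end of one. Then $|X|\ge2t$, and $\rho(X,X')\ge2t$ for every other class $X'$. Hence $\gamma(X)\ge1-O(d^2\omega^2)$, and (b) follows.
\end{proof}

We can now prove the sharp bound.

\begin{theorem}\label{upper}
For every sufficiently large $d$ there is a constant $C_d$ such that every graph $G$ with $n$ vertices and maximum degree at most $d$ has $\NN(G)\le C_d\,n\,\beta_d^{\,n}$.
\end{theorem}
\begin{proof}
Adding edges or vertices does not decrease $\NN$. After adding edges greedily, at most $d$ vertices have degree less than $d$, and $O_d(1)$ further vertices suffice to make the graph regular. Treating components separately, we may assume that $G$ is connected and $d$-regular and that $n$ is large. Let $z$ be a vertex lying in at least $\NN(G)/n$ connected sets.

Call $x$ a \textit{seed} if it is flawed, or $j(x)\ge2^{-d/7}$, or it lies in a plain class with $D\ge3.3$. Let $R$ be the set of vertices within distance $10L$ of a seed. By Lemma \ref{plain}, at distance more than $3L$ from the seeds, $G$ is a blow-up of a cubic graph with $\omega<5\cdot2^{-d/7}$, and all classes have size at least $d/4$.

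Call a branch class outside $R$ \textit{unbalanced} if its size, or the size of one of its edge classes, is not allowed in a balanced graph. Let there be $u_0$ of these. The branch classes at distance more than $10L$ from $R$, from $z$ and from every unbalanced class induce a balanced graph $H$. The \textit{core} is the union of the classes of its vertices and non-loose edges. The number $n'$ of vertices outside the core is $O^*(|R|+u_0+1)$.

We claim that $H$ is robust. Suppose that a set $W$ violates this. With probability at least $p/5$, the classes spanned by $W$ are all present and the at most three edge classes leaving $W$ are absent. These three are not the edges at a single vertex, since otherwise $G$ would have bounded order. So every nearby vertex of $G$ has at least $d/4$ neighbours outside them, and is unlikely to be isolated. The classes in $W$ therefore consist of seeds, a contradiction.

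We apply Lemma \ref{local}(b) to the following events and weights.
\begin{itemize}
\item For $v$ outside the core, take $I_v$ with weight $1/Y_v$.
\item For $x\in R$, take $J_x$. Its weight is 0 if some vertex within distance $L+2$ of $x$ is isolated. Otherwise its weight is $2d^{-3L-1}$, plus $0.6/d$ if $x$ is large and its class is absent.
\item For each incident pair $b,e$ at distance more than $2L$ from $R$ and not both in the core, take the event that both are present and their boundary is absent. Its weight is 1 if no neighbouring event of the family occurs, and 0 otherwise.
\end{itemize}
The weights are admissible. Indeed, a set of pairwise neighbouring events can have total weight above 1 only if the absent large classes in some ball of radius $2L+2$ have total size above $1.5d$. This is witnessed by at most $2d^{0.3}$ classes, so it has probability at most $2^{-1.4d}$. The condition on intersections with clusters follows from the observation before Corollary \ref{expand}, since each $J_x$ is independent of the clusters. Write $p\Phi$ for the total expected weight. We shall show that
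\begin{equation}\label{gain}
\Phi+\Lambda(H)\ge\kappa n/d+\Omega^*(2^{-d/6})\,n'-O(1).
\end{equation}

Modify the slack by replacing $\gamma(v)$ with $1/|X|$ for $v$ in a class $X$ of the core, and by setting $j=j'=0$ outside $R$. The first change cannot decrease $\gamma$, so our earlier bounds on slack remain valid for edges within $R$. Since $G$ has $nd/2$ edges and is regular, the first two kinds of event and the single classes of the core contribute exactly
\begin{equation}\label{first}
\frac{5n}{2d}+d^{-2}\sum_{uv\in E(G)}\slk(uv)+d^{-3L-1}\sum_{x\in R}j(x)
\end{equation}
to $\Phi+\Lambda(H)$. Corollary \ref{flawed} deals with the edges meeting no plain class. For the edges meeting a plain class $b$ there are three cases.
\begin{enumerate}
\item If $D(b)\ge3.3$, then each has slack $\gtrsim0.3$.
\item Otherwise, suppose that a flawed vertex lies within distance $3L$, or that $\omega(b)\ge d^{-20L}$. By Lemma \ref{branch} the total slack is $\gtrsim0$. The negligible error is absorbed by the nearby flawed vertex, or by a nearby $x$ with $j(x)\ge d^{-21L}$.
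\item Otherwise, by Lemma \ref{plain}(b), these edges take at most $O(d^2\omega^2)$ from \eqref{first}. If $\omega\ge5\cdot2^{-d/7}$, this is absorbed by a nearby seed $x$ with $j(x)\ge\omega/5$, since fewer than $d^{3L+1}$ classes use the same $x$. If not, the loss is $O^*(2^{-d/4})$. There is no loss at all if every class within distance 2 of $b$ is in the core.
\end{enumerate}
Every seed leaves a gain of $\Omega^*(2^{-d/7})$. So \eqref{first} is at least
\[
\frac{5n}{2d}+\Omega^*(2^{-d/7})|R|-O^*(2^{-d/4})n'.
\]

Each pair $b,e$ at distance more than $2L$ from $R$ contributes $2^{|e|+|b|-d}$ to $\Phi+\Lambda(H)$, up to an error $O^*(2^{-d/4})$ if it is not in the core. Share the two contributions of each edge class equally between its ends. A branch class $b$ at distance more than $3L$ from $R$ then receives
\[
\tfrac12\bigl(2^{-|b|}+2^{|b|-d}\bigr)\sum_{e\ni b}2^{|e|}.
\]
This is $\pi_0$ if $b$ is balanced. By convexity and integrality it is at least $1.1\pi_0$ if $b$ is unbalanced. Summing the equations $|b|+|b'|=d$ and $\sum_{e\ni b}|e|=d$ shows that there are $n/d-O^*(|R|)$ such classes $b$. So the pairs contribute at least
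\[
\pi_0\bigl(n/d+0.1u_0-O^*(|R|)\bigr)-O^*(2^{-d/4})n'.
\]
As $\pi_0=\Theta(2^{-d/6})$, adding the two estimates proves \eqref{gain}.

Extend $H$ to $\Gamma$ by Lemma \ref{complete}, so that $d|\Gamma|=n+O^*(n')$. Let $P$ be the probability that none of our events and no $F_U$ occurs. Both parts of Lemma \ref{local} together give
\[
\log P\le\log Z(\Gamma)+p\kappa|\Gamma|-p(\Phi+\Lambda(H))+O^*(2^{-d/4}p)n'.
\]
By \eqref{gain} and Corollary \ref{expand},
\begin{equation}\label{stable}
\log P\le n\log(\beta/2)+\log\Xi(\Gamma)-\Omega^*(2^{-d/6}p)\,n'+O(1).
\end{equation}
Suppose that $S$ is connected and contains $z$. Then no $F_U$ occurs, since $z$ is outside the core. No other event occurs either, unless $S$ lies within bounded distance of $z$. Hence $\NN(G)\le n(2^nP+O_d(1))$, and the result follows from $\Xi(\Gamma)\le1$.
\end{proof}

A sequence of graphs \textit{converges locally to $B_d$} if, for each fixed $t$, the proportion of vertices whose ball of radius $t$ is isomorphic, as a rooted graph, to a ball of radius $t$ in $B_d$ tends to 1.

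\begin{theorem}\label{main}
For every sufficiently large $d$ we have $c_d=\beta_d$. A sequence of distinct connected $d$-regular graphs $G$ has $\NN(G)^{1/|G|}\to c_d$ if and only if it converges locally to $B_d$.
\end{theorem}
\begin{proof}
Fix $d$ and write $n=|G|$. If $\NN(G)^{1/n}\to\beta$, then \eqref{stable} forces $n'=o(n)$ and $\Xi(\Gamma)=e^{-o(n)}$. By Lemma \ref{loops}, $\Gamma$ has $o(n)$ cycles of each length. So $G$ converges locally to $B_d$.

Conversely, suppose that it does. Then all but $o(n)$ vertices of $G$ lie in the core of a blow-up of a balanced graph $H$ whose girth tends to infinity. Extend $H$ to $\Gamma$ by Lemma \ref{complete}. By Lemma \ref{loops}, at least $\beta^ne^{-o(n)}$ subsets of $B(\Gamma)$ have a cycle of $\Gamma$ in every component of their present classes. Each has $o(n)$ components, because $\Gamma$ has few short cycles. Restricting to the core gives $\beta^ne^{-o(n)}$ subsets of $V(G)$, each with $o(n)$ components.

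For fixed $t$, take a maximal set of vertices of $G$ at pairwise distances greater than $2t$. Their balls of radius $t$ are disjoint, so there are $O(2^{-t/2}n)+o(n)$ of them. Since $G$ is connected, these vertices and one vertex from each component can be joined up by equally many paths of length at most $4t+1$. Letting $t$ grow slowly, we make each of our subsets connected by adding $o(n)$ vertices. Each connected set arises at most $e^{o(n)}$ times, so $\NN(G)\ge\beta^ne^{-o(n)}$. Theorem \ref{upper} gives $\NN(G)^{1/n}\to\beta$.

Finally, the blow-ups of connected bipartite cubic graphs with girth tending to infinity converge locally to $B_d$. Hence $c_d=\beta_d$.
\end{proof}

\section{Final Remarks}
Theorem \ref{main} requires no expansion or other global hypothesis beyond connectedness. The extremal sequences are also far from having large girth themselves, since every edge of $B_d$ lies in on the order of $d^2$ cycles of length four. It is only the underlying cubic graph which must have few short cycles.

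The proof needs $d$ to be very large, and we have not computed a threshold. Small degrees, including Vince's question about $c_3$, remain open. It would be interesting to know the least $d$ from which $B_d$ is extremal. One may also ask whether the same sequences are extremal for connected dominating sets, which are studied in \cite{BHKK,CGJ}.

\begin{thebibliography}{99}
\bibitem{BHKK} A. Bj\"orklund, T. Husfeldt, P. Kaski and M. Koivisto, The traveling salesman problem in bounded degree graphs, \textit{ACM Trans. Algorithms} 8 (2012), Article 18.
\bibitem{CGJ} S. Cambie, J. Goedgebeur and J. Jooken, The maximum number of connected sets in regular graphs, \textit{Electron. J. Combin.} 32 (2025), P1.20.
\bibitem{CM26} J. Chen and H. Ma, A proof of Vince's conjecture on the average order of connected induced subgraphs, arXiv:2610.27553.
\bibitem{CC} M. Chertkov and V. Y. Chernyak, Loop series for discrete statistical models on graphs, \textit{J. Stat. Mech.} (2006), P06009.
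\bibitem{Dob} R. L. Dobrushin, Estimates of semi-invariants for the Ising model at low temperatures, \textit{Amer. Math. Soc. Transl. Ser. 2} 177 (1996), 59--81.
\bibitem{EP} P. Erd\H os and L. P\'osa, On independent circuits contained in a graph, \textit{Canad. J. Math.} 17 (1965), 347--352.
\bibitem{HSS} B. Haeupler, B. Saha and A. Srinivasan, New constructive aspects of the Lov\'asz local lemma, \textit{J. ACM} 58 (2011), Article 28.
\bibitem{Har} T. E. Harris, A lower bound for the critical probability in a certain percolation process, \textit{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.
\bibitem{Has14} J. Haslegrave, Extremal results on average subtree density of series-reduced trees, \textit{J. Combin. Theory Ser. B} 107 (2014), 26--41.
\bibitem{Has22} J. Haslegrave, The number and average size of connected sets in graphs with degree constraints, \textit{J. Graph Theory} 100 (2022), 530--542.
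\bibitem{Jam83} R. E. Jamison, On the average number of nodes in a subtree of a tree, \textit{J. Combin. Theory Ser. B} 35 (1983), 207--223.
\bibitem{KKKK} K. Kangas, P. Kaski, J. H. Korhonen and M. Koivisto, On the number of connected sets in bounded degree graphs, \textit{Electron. J. Combin.} 25 (2018), P4.34.
\bibitem{McK} B. D. McKay, Spanning trees in regular graphs, \textit{European J. Combin.} 4 (1983), 149--160.
\bibitem{MM} M. M\'ezard and A. Montanari, \textit{Information, Physics, and Computation}, Oxford University Press, 2009.
\bibitem{Vin21} A. Vince, The average size of a connected vertex set of a graph---explicit formulas and open problems, \textit{J. Graph Theory} 97 (2021), 82--103.
\bibitem{VW10} A. Vince and H. Wang, The average order of a subtree of a tree, \textit{J. Combin. Theory Ser. B} 100 (2010), 161--170.
\end{thebibliography}

\end{document}
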